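\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\nInd}{n-Ind}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
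\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\ffrm}{{\mathfrak m}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frq}{{\mathfrak q}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\pibar}{{\overline{\pi}}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\barQl}{{\overline{\bbQ}_l}}
\newcommand{\barZl}{{\overline{\bbZ}_l}}
\newcommand{\barFl}{{\overline{\bbF}_l}}

\title[The conductor modulo $l$]{On the conductor in the mod $l$ local Langlands correspondence for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the representation of $\GL_n(F)$ which Emerton and Helm attach to a mod $l$ Galois representation $\rhobar$ of a local field $F$ has a unique newvector, whose level is the Artin conductor of $\rhobar$ and whose zeta integral is the Euler factor of $\rhobar$. We also determine the oldvectors, and prove corresponding results in families. The only assumption on $l$ is that it differs from the residue characteristic. As an application we obtain mod $l$ multiplicity one at Serre's level for $\GL_n$ over function fields.
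\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This paper shows that the mod $l$ local Langlands correspondence of Emerton and Helm preserves conductors and Euler factors. The result holds for $\GL_n$ over a local field $F$ of residue characteristic $p$, for every $n \geq 2$ and every prime $l \neq p$.

Let $K_1(m) \subset \GL_n(\cO_F)$ be the group of matrices with last row congruent to $(0, \dots, 0, 1)$ modulo $\varpi^m$. In characteristic zero, the generic representation attached to a Galois representation $\rho$ first acquires a $K_1(m)$-fixed vector when $m$ is the Artin conductor $a(\rho)$, and this vector is unique up to scalar \cite{Jac81}. Serre's conjecture \cite{Ser87} and its analogues for $\GL_n$ \cite{Ash00} predict that the level of a mod $l$ eigenform is given by the same recipe. The local representations expected to govern such forms were constructed in \cite{Eme14}: to $\rhobar : G_F \rightarrow \GL_n(k)$ is attached a smooth representation $\pibar(\rhobar)$, which is in general reducible. It is defined by a minimality property involving all lifts of $\rhobar$, and its fixed vectors are not visible from the definition. The local form of Serre's recipe is the assertion that $\pibar(\rhobar)$ has a unique newvector, of level $a(\rhobar)$.

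We prove this, and more precisely that
\begin{equation*}
\dim_k \pibar(\rhobar)^{K_1(m)} = \begin{cases} \binom{m - a(\rhobar) + n - 1}{n-1} & \text{if } m \geq a(\rhobar), \\ 0 & \text{if } m < a(\rhobar). \end{cases}
\end{equation*}
The zeta integral of the newvector is the Euler factor of $\rhobar$ (Theorem \ref{residual}). There is a version for the Emerton--Helm family over the universal lifting ring of $\rhobar$, when $F$ is $p$-adic. Its $K_1(m)$-coinvariants are killed by a Fitting ideal of the inertia coinvariants, and for $m = a(\rhobar)$ they are free of rank one over the ring classifying lifts of constant conductor (Theorem \ref{families}). Over a global function field we deduce that an irreducible mod $l$ Galois representation has at most one eigenform of Serre's level, up to scalar, and we bound the eigenspace at every other level (Theorem \ref{global}).

For $n = 2$ the representation $\pibar(\rhobar)$ has been described explicitly (\cite{Eme14}, \cite{Hel13}), and it enters Emerton's work on modular curves \cite{Eme11}; our contribution concerns general $n$. The closest work in higher rank is that of Girsch and Kurinczuk \cite{Gir25}, who treat newvectors in irreducible cuspidal mod $l$ representations. Kurinczuk and Matringe \cite{Kur17} define mod $l$ Euler factors, but for a generic representation these depend only on its banal part, and are trivial when $\# \cO_F/\varpi \equiv 1 \bmod l$. Moss \cite{Mos16} asked whether Euler factors can be attached to Emerton--Helm families, and gave an example in which a jump in the conductor prevents this. Theorem \ref{families} shows that there is no other obstruction. It can also be read as a calculation, in degree zero, of some of the coherent sheaves predicted in \cite{Hel23} and \cite{Zhu20}.

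The difficulty is that $l$ may divide the pro-order of $K_1(m)$. A fixed vector mod $l$ then need not lift to a fixed vector, and no upper bound follows from the theory in characteristic zero. We find instead an identity, with integral coefficients, which is satisfied by the Whittaker functions of all vectors fixed by a certain pro-$p$ subgroup of $K_1(m)$. Its coefficients are determinants in which some rows come from Frobenius and the others from inertia. The identity follows in characteristic zero from the local functional equation, and it passes to all subquotients. After reduction it detects the inertia invariants of $\rhobar$ itself, and not merely those of its semisimplification. The device of comparing Hecke operators with polynomials in Frobenius over the whole coefficient ring, without separating the residual eigenvalues, is used at parahoric level in \cite{Tho12}, Section 5. The use of the functional equation to bound the degree of a zeta integral goes back to \cite{Jac81}.

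The paper is organized as follows. Section 1 collects the results we quote about the correspondence. In section 2 we study conductors on the universal lifting ring and introduce the determinants. Section 3 contains two calculations with Whittaker functions which are valid over any coefficient ring. The identity is proved in section 4, on which everything else depends. We apply it to $\pibar(\rhobar)$ in section 5, to families in section 6, and to cusp forms over function fields in section 7.

\section*{Notation}

Let $F$ be a non-archimedean local field with ring of integers $\cO$, valuation $\val$, and residue field of order $q$ and characteristic $p$. Fix a prime $l \neq p$ and an integer $n \geq 2$. We write $G_F \supset W_F \supset I_F$ for the Galois, Weil and inertia groups, and $I_F'$ for the kernel of a surjection $I_F \rightarrow \bbZ_l$. We fix a lift $\sigma \in I_F$ of a generator of $\bbZ_l$ and a geometric Frobenius element $\phi \in W_F$. For $w \in W_F$ we write $[w] \in F^\times$ for the element given by class field theory, normalized so that $\varpi = [\phi]$ is a uniformizer. If $\rho$ is an $n$-dimensional representation of $G_F$ over a field of characteristic different from $p$, on which wild inertia acts smoothly, we write $\sw(\rho)$ for its Swan conductor and
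\begin{equation*} a(\rho) = \sw(\rho) + n - \dim \rho^{I_F} \end{equation*}
for its Artin conductor.

We write $G = \GL_n(F)$, $N$ for the upper triangular unipotent subgroup, and $P$ for the subgroup of matrices with last row $(0, \dots, 0, 1)$. The groups $K_1(m)$, $m \geq 0$, are as in the introduction, so that $K_1(0) = \GL_n(\cO)$. The elementary matrices are denoted $E_{ij}$. We put $d(\alpha) = \diag(\alpha, 1, \dots, 1)$ for $\alpha \in F^\times$, and $\varpi^\lambda = \diag(\varpi^{\lambda_1}, \dots, \varpi^{\lambda_n})$ and $\| \lambda \| = \sum_i (i-1)\lambda_i$ for $\lambda \in \bbZ^n$. The smooth dual of a representation $V$ over a field is $V^\vee$, and the residue field of a prime $\frp$ is $\kappa(\frp)$.

Finally we set $b(t) = \binom{t+n-1}{n-1}$ if $t \geq 0$, and $b(t) = 0$ if $t < 0$. This is the dimension, over any field, of the space of symmetric polynomials in $X_1, \dots, X_{n-1}$ of degree at most $t$ in each variable.

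\section{The local Langlands correspondence modulo $l$ and in families}

Fix a finite field $k$ of characteristic $l$ and a continuous representation $\rhobar : G_F \rightarrow \GL_n(k)$. Until the end of section 6 we write
\begin{equation*} c = a(\rhobar), \qquad \sw = \sw(\rhobar), \qquad \overline{Q}(X) = \det(1 - X\phi \mid \rhobar^{I_F}). \end{equation*}
Let $R$ be the universal lifting ring of $\rhobar$ over $W(k)$, with maximal ideal $\ffrm$, and let $\rho : G_F \rightarrow \GL_n(R)$ be the universal lifting. For an $R$-algebra $A$ we write $\rho_A$ for its extension of scalars, and we abbreviate $\rho_{\kappa(\frp)}$ to $\rho_\frp$. The following is \cite{Sho18}, Theorem 2.5 when $F$ is $p$-adic. For general $F$ it follows from \cite{Dat25}, Theorem 4.1, on passing to a completed local ring.

\begin{theorem}\label{liftingring} The ring $R$ is a reduced complete intersection of dimension $n^2 + 1$, flat over $W(k)$.
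\end{theorem}

Let $E$ be an $R$-algebra which is a field of characteristic zero. Then $\rho_E$ has an associated Weil--Deligne representation, and \cite{Eme14}, Section 4 attaches to it an admissible representation $\pi(\rho_E)$ of $G$ over $E$, compatibly with extension of $E$. If $E = \bbC$ and the Frobenius-semisimplified Weil--Deligne representation is $\bigoplus_i \rec(\delta_i)$, with each $\delta_i$ essentially square-integrable, then
\begin{equation}\label{standard} \pi(\rho_E) = |\det|^{(1-n)/2} \otimes \nInd (\delta_1 \otimes \dots \otimes \delta_t), \end{equation}
the factors being ordered so that the generic constituent is a subrepresentation. (Other normalizations differ from this one by an unramified twist or a dual. These change the formulae for Euler factors in the evident way, and do not change conductors.)

\begin{lemma}\label{classical} We have $\dim_E \pi(\rho_E)^{K_1(m)} = b(m - a(\rho_E))$.
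\end{lemma}
\begin{proof} We may replace $E$ by a residue field of $R$, and then by $\bbC$. Neither side changes when the $\delta_i$ are twisted by unramified characters, so we may suppose that (\ref{standard}) is irreducible. The formula is then the theorem of \cite{Jac81} and \cite{Jac12}, together with Reeder's description of the oldforms \cite{Ree91}.
\end{proof}

A smooth representation of $G$ over $k$ is \emph{essentially AIG} if it is the sum of its finite length subrepresentations, its socle is absolutely irreducible and generic, and the quotient by the socle has no generic subquotient.

Let $R \rightarrow A$ be a local homomorphism to a complete discrete valuation ring with fraction field $E$ of characteristic zero and residue field $k'$. Emerton and Helm define an admissible $G$-stable $A$-lattice in $\pi(\rho_E)^\vee$, and we write $\cL(\rho_A) \subset \pi(\rho_E)$ for the dual lattice. Its precise definition will not matter to us. The following is \cite{Eme14}, Theorem 5.1.5.

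\begin{theorem}\label{modified} There is a finite length representation $\Pi = \pibar(\rhobar)$ of $G$ over $k$ such that:
\begin{enumerate}
\item $\Pi$ is essentially AIG.
\item For every $A$ as above, $\cL(\rho_A) \otimes_A k'$ embeds in $\Pi \otimes_k k'$.
\end{enumerate}
Moreover, $\pibar(\rhobar)$ embeds in every $\Pi$ having these two properties.
\end{theorem}

The next theorem is the local Langlands correspondence in families, for the ring $R$. Properties (1)--(3) were shown to characterize $\cV$, and to imply (4), in \cite{Eme14}, Section 6.2. Existence is proved in \cite{Hel18}.

\begin{theorem}\label{universalfamily} Suppose that $F$ has characteristic zero. There is an admissible smooth $R[G]$-module $\cV$, unique up to isomorphism, such that:
\begin{enumerate}
\item $\cV$ is torsion free over $R$.
\item $\cV \otimes_R \kappa(\frq) \cong \pi(\rho_\frq)^\vee$ for each minimal prime $\frq$ of $R$.
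\item $(\cV \otimes_R k)^\vee$ is essentially AIG.
\item There is a dense open subset $\cU \subset \Spec R[1/l]$ such that $\cV \otimes_R \kappa(\frp)$ is a quotient of $\pi(\rho_\frp)^\vee$ for each $\frp \in \cU$.
\end{enumerate}
\end{theorem}

We shall not need to know whether $(\cV \otimes_R k)^\vee$ is isomorphic to $\pibar(\rhobar)$. The last result we quote here is the existence of Kirillov models, \cite{Mat22}, Theorem 1.1.

\begin{theorem}\label{kirillov} Let $\Pi$ be an admissible, finitely generated $G$-stable space of $\kbar$-valued Whittaker functions on $G$, whose space of Whittaker coinvariants is one-dimensional. Then restriction of functions to $P$ is injective on $\Pi$.
\end{theorem}

\section{Conductors of Galois deformations}

The group $I_F'$ has pro-order prime to $l$, so $\rho$ is trivial on $I_F' \cap \ker \rhobar$. The same applies to the higher ramification groups, and their invariants in $R^n$ are direct summands whose formation commutes with base change. It follows that $\sw(\rho_\frp) = \sw$ for every prime $\frp$ of $R$.

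Choose representatives $\tau_1, \dots, \tau_h$ for $I_F'/(I_F' \cap \ker \rhobar)$, and put
\begin{equation*} \nu = \frac{1}{h} \sum_{i=1}^h \sigma \tau_i - 1 \in \bbZ_l[I_F], \qquad M = \rho(\nu) \in M_n(R). \end{equation*}
The idempotent $h^{-1} \sum_i \rho(\tau_i)$ splits $\rho$ as $\rho_1 \oplus \rho_2$, where $\rho_1 = \rho^{I_F'}$. The matrix $M$ acts as $\sigma - 1$ on $\rho_1$ and as $-1$ on $\rho_2$. Thus for any $R$-algebra $A$, the kernel and cokernel of $M$ on $A^n$ are the inertia invariants and coinvariants of $\rho_A$.

\begin{definition} For $m \geq 0$, let $\fra_m \subset R$ be the ideal generated by the minors of $M$ of size $m - \sw + 1$. (It is $R$ if this size is at most $0$, and $0$ if it exceeds $n$.) We put $R^\con = R/\fra_c$.
\end{definition}

The $\fra_m$ are the Fitting ideals of $\rho_{I_F}$. Since $a(\rho_\frp) = \sw + \rank_{\kappa(\frp)} M$, we have $\fra_m \subset \frp$ if and only if $a(\rho_\frp) \leq m$. A local homomorphism $R \rightarrow A$ factors through $R^\con$ if and only if $(\rho_A)_{I_F}$ is free over $A$. In this case $\rho_A^{I_F}$ is a direct summand of $A^n$ lifting $\rhobar^{I_F}$, and we say that $\rho_A$ has \emph{constant conductor}. In particular there is a polynomial
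\begin{equation*} Q^\con(X) = \det(1 - X \phi \mid \rho_{R^\con}^{I_F}) \in R^\con[X] \end{equation*}
lifting $\overline{Q}(X)$. The existence of characteristic zero lifts of constant conductor is known from the minimally ramified lifts of \cite{Clo08}, Section 2.4.4. We need the following more precise statement.

\begin{proposition}\label{constant} Let $\frp$ be a prime of $R$, and let $m = a(\rho_\frp)$. Then $R_\frp/\fra_m R_\frp$ is reduced, and each of its minimal primes is a minimal prime $\frq$ of $R$ with $a(\rho_\frq) = m$. In particular, $R^\con$ is reduced and flat over $W(k)$.
\end{proposition}
\begin{proof}
Let $n_i$ be the rank of $\rho_i$. After conjugation we may suppose that $\rhobar = \rhobar_1 \oplus \rhobar_2$ is block diagonal. A lifting of $\rhobar$ is obtained in a unique way by conjugating a direct sum of liftings of $\rhobar_1$ and $\rhobar_2$ by a block matrix $\left(\begin{smallmatrix} 1 & \ast \\ \ast & 1 \end{smallmatrix}\right)$ lifting the identity. A lifting of $\rhobar_1$ is a pair of matrices $(\Phi, \Sigma)$, lifting $(\rhobar_1(\phi), \rhobar_1(\sigma))$, such that $\Phi^{-1} \Sigma \Phi = \Sigma^q$. Hence $R$ is the quotient of a ring $S$ by the $n_1^2$ entries of $B - C$, where
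\begin{equation*} B = \Phi^{-1}(\Sigma - 1)\Phi, \qquad C = \Sigma^q - 1, \end{equation*}
and $S$ is a power series ring in $2n_1n_2 + 2n_1^2$ variables over the lifting ring of $\rhobar_2$. By Theorem \ref{liftingring}, which holds in every dimension, $S$ is a complete intersection of dimension $\dim R + n_1^2$. The entries of $B - C$ therefore form a regular sequence, and $\dim R_\frp = \dim S_\frp - n_1^2$.

We claim that $R_\frp/\fra_m R_\frp$ is also a quotient of $S_\frp$ by $n_1^2$ elements. Let $t$ be the rank of $\Sigma - 1$ over $\kappa(\frp)$, so that $\fra_m$ is generated by the minors of $\Sigma - 1$ of size $t+1$. Some minor of size $t$ is a unit in $S_\frp$, and so the ideal of $S_\frp$ generated by the minors of size $t+1$ is generated by the $(n_1 - t)^2$ entries of the Schur complement. Work modulo this ideal. The matrix $1 + \Sigma + \dots + \Sigma^{q-1}$ is invertible, because $\Sigma$ is residually unipotent, so the minors of size $t+1$ of both $B$ and $C$ vanish. Over $\kappa(\frp)$ these two matrices are equal and of rank $t$. We can therefore choose $t$ rows and $t$ columns giving an invertible minor of both. Each of $B$, $C$ is determined, by the same formula, by its $n_1^2 - (n_1 - t)^2$ entries lying in one of the chosen rows or columns. Thus $B = C$ can be imposed by that many further equations, which proves the claim.

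It follows that the quotient $R_\frp/\fra_m R_\frp$ of $R_\frp$ has dimension $\dim R_\frp$, and that it is a complete intersection. It is therefore equidimensional and without embedded primes, and its minimal primes $\frq$ are minimal in $R$. As each $R_\frq$ is a field, it is reduced. The inclusions $\fra_m \subset \frq \subset \frp$ give $a(\rho_\frq) = m$. The last assertion is the case $\frp = \ffrm$, since the minimal primes of $R$ do not contain $l$.
\end{proof}

\subsection*{Some determinants}

Write $R[F^\times] = R[\cO^\times][T, T^{-1}]$, where $T$ is the group element $\varpi$. Class field theory takes $\nu$ to an element $[\nu] \in R[\cO^\times]$ of augmentation zero. Let $0 \leq r \leq n$, and let $y = (y_1, \dots, y_n)$ be a tuple of row vectors in $R^n$. We define
\begin{equation*}
\Delta_{r,y} = \det \begin{pmatrix} y_1 (M - [\nu]) \\ \vdots \\ y_r (M - [\nu]) \\ y_{r+1}(T - \rho(\phi)) \\ \vdots \\ y_n(T - \rho(\phi)) \end{pmatrix}, \qquad
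Q_{r,y}(X) = \det \begin{pmatrix} y_1 M \\ \vdots \\ y_r M \\ y_{r+1}(1 - X\rho(\phi)) \\ \vdots \\ y_n(1 - X\rho(\phi)) \end{pmatrix}.
\end{equation*}
These lie in $R[\cO^\times][T]$ and $R[X]$, respectively. The augmentation of $R[\cO^\times]$ takes $\Delta_{r,y}$ to $T^{n-r} Q_{r,y}(T^{-1})$.

\begin{lemma}\label{determinants}
\begin{enumerate}
\item Let $R \rightarrow \bbC$ be a ring homomorphism and let $\theta : \cO^\times \rightarrow \bbC^\times$ be a smooth character. Let $Y_\theta \subset \bbC^n$ be the $\phi$-stable subspace on which each $w \in I_F$ acts as $\theta([w])$. Then $\theta(\Delta_{r,y})$ is divisible in $\bbC[T]$ by $\det(T - \phi \mid Y_\theta)$.
\item Every minor of $M$ of size $r$ lies in the ideal of $R[[X]]$ generated by the $Q_{r,y}$, as $y$ varies.
\item If $r = c - \sw$, there is a choice of $y$ for which the image of $Q_{r,y}$ in $R^\con[X]$ is $Q^\con$ multiplied by a unit of $R^\con$.
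\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, multiply the matrix defining $\theta(\Delta_{r,y})$ on the right by an element of $\GL_n(\bbC)$ whose first $t$ columns are a basis of $Y_\theta$. Since $M - \theta([\nu])$ kills $Y_\theta$, the first $t$ columns of the product have the form $C \cdot (T - \phi|_{Y_\theta})$ for a constant $n \times t$ matrix $C$. This gives the divisibility.

For the second part, note that $Q_{r,y}$ is multilinear in the $y_i$. The ideal in question therefore contains the determinants defined by the same formula with $y_i \in R[[X]]^n$. As $1 - X\rho(\phi)$ is invertible over $R[[X]]$, we can arrange that the last $n - r$ rows are any standard basis vectors, and that the first $r$ are any rows of $M$.

For the third part, work over $R^\con$, where the kernel and image of $M$ are direct summands of ranks $n - r$ and $r$. Choose a basis $u_1, \dots, u_n$ whose last $n-r$ members span the kernel. We can choose $y$ so that $y_i M u_j = \delta_{ij}$ for $i, j \leq r$ and $y_i u_j = \delta_{ij}$ for $i, j > r$. The product of the matrix defining $Q_{r,y}$ with $(u_1, \dots, u_n)$ is then block triangular, with diagonal blocks $1$ and $1 - X\phi|_{\ker M}$.
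\end{proof}

\section{Whittaker functions over general coefficient rings}

Let $\Omega = \bbZ[1/p, \mu_{p^\infty}]$. Fix a character $\psi : F \rightarrow \mu_{p^\infty}$ which is trivial on $\cO$ but not on $\varpi^{-1}\cO$, and put $\psi(u) = \psi(u_{12} + \dots + u_{n-1,n})$ for $u \in N$. If $V$ is a smooth $R[G]$-module, we write $V_\psi$ for the $(N, \psi)$-coinvariants of $V \otimes_{\bbZ[1/p]} \Omega$. This is an exact functor of $V$, because $N$ is a union of pro-$p$ groups. For $v \in V$ and $g \in G$, let $W_v(g)$ be the image of $gv$ in $V_\psi$. If $\zeta \neq 1$ lies in $\mu_{p^\infty}$ then $\zeta - 1$ is a unit of $\Omega$. Hence
\begin{equation}\label{vanishing} W_v(g) = 0 \quad \text{if some } u \text{ fixing } v \text{ has } gug^{-1} \in N \text{ and } \psi(gug^{-1}) \neq 1. \end{equation}
For example, if $v$ is fixed by $K_1(m)$ then $W_v(\varpi^\lambda) = 0$ unless $\lambda_1 \geq \dots \geq \lambda_n$.

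For $\alpha \in F^\times$ and $z = (z_2, \dots, z_{n-1}) \in F^{n-2}$, we put
\begin{equation*} g(\alpha, z) = d(\alpha)\Big(1 + \sum_{i=2}^{n-1} z_i E_{i1}\Big), \qquad \xi_v(\alpha) = \int_{F^{n-2}} W_v(g(\alpha, z)) \, dz. \end{equation*}
The Haar measure gives $\cO^{n-2}$ volume $1$, and takes values in $\bbZ[1/p]$. The next lemma, whose proof is that of \cite{Jac83}, Lemma 2.6, shows that the integral is a finite sum.

\begin{lemma}\label{support} Let $v \in V$.
\begin{enumerate}
\item The function $z \mapsto W_v(g(\alpha, z))$ is supported in a compact set independent of $\alpha$, and is zero if $|\alpha|$ is large.
\item If $u \in \cO^\times$ and $d(u)$ fixes $v$, then $\xi_v(\alpha u) = \xi_v(\alpha)$.
\item If $v$ is fixed by some $K_1(m)$, then $\xi_v(\alpha) = W_v(d(\alpha))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $z_1 = \alpha$ and $g = g(\alpha, z)$. Suppose that $1 \leq i \leq n-1$ and that $z_j = 0$ for $j > i$. Then
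\begin{equation*} g (1 + tE_{1,i+1}) g^{-1} = 1 + t(z_1 E_{1,i+1} + \dots + z_i E_{i,i+1}), \end{equation*}
an element of $N$ on which $\psi$ takes the value $\psi(t z_i)$. If $v$ is fixed by $1 + \varpi^e \cO E_{1,i+1}$, then (\ref{vanishing}) shows that $W_v(g) = 0$ unless $z_i \in \varpi^{-e}\cO$. If $i \geq 2$, we can now replace $z_i$ by $0$ and $v$ by $(1 + z_i E_{i1})v$, and only finitely many vectors arise in this way. The first part follows by descending induction on $i$. If $v$ is fixed by $K_1(m)$, then at each step $e = 0$ and the vector is unchanged, which gives the third part. The second follows from $g(\alpha u, zu) = g(\alpha, z) d(u)$.
\end{proof}

\subsection*{Hecke operators}

Fix $m \geq 0$, and put $n' = n$ if $m = 0$ and $n' = n-1$ if $m \geq 1$. For $1 \leq j \leq n'$, let $S_j$ be the set of $g \in M_n(\cO)$ with last row congruent to $(0, \dots, 0, 1)$ modulo $\varpi^m$ and with $\cO^n/g\cO^n \cong (\cO/\varpi)^j$. It is stable under left and right multiplication by $K_1(m)$. We define an operator on $V^{K_1(m)}$ by
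\begin{equation*} U_j v = q^{\binom{j}{2} - j(n-1)} \sum_{g \in S_j/K_1(m)} gv. \end{equation*}

Let $\Lambda$ be the ring of symmetric polynomials over $\bbZ$ in $n'$ variables, and let $e_j$, $h_j$, $s_\lambda$ be the elementary, complete and Schur polynomials. For $v \in V^{K_1(m)}$ we define an additive map $\mu_v : \Lambda \rightarrow V_\psi$ and a symmetric power series with coefficients in $V_\psi$ by
\begin{equation*} \mu_v(s_\lambda) = q^{-\|\lambda\|} W_v(\varpi^\lambda), \qquad Z(v) = \sum_\lambda \mu_v(s_\lambda) \, s_\lambda(X_1, \dots, X_{n-1}). \end{equation*}
In the first formula $\lambda$ is a partition with at most $n'$ parts, extended by zeros, and in the second the sum is over partitions with at most $n-1$ parts. By the Iwasawa decomposition for $\GL_{n-1}$, we have $Z(v) = 0$ if and only if $W_v$ vanishes on $P$. The recursion in the next lemma is due to Shintani when $m = 0$; for $m \geq 1$ compare \cite{Kon12} and \cite{Miy14}.

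\begin{lemma}\label{pieri} Let $v \in V^{K_1(m)}$.
\begin{enumerate}
\item We have $\mu_{U_j v}(f) = \mu_v(e_j f)$ for all $f \in \Lambda$.
\item The coefficient in $Z(v)$ of any monomial in $X_2, \dots, X_{n-1}$ has the form $\sum_{j \in \bbZ} W_{v'}(d(\varpi^j)) X_1^j$ for some $v' \in V^{K_1(m)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two elements of $S_j$ whose columns span the same lattice differ on the right by an element of $\GL_n(\cO)$, and comparison of last rows shows that this element lies in $K_1(m)$. A lattice with quotient $(\cO/\varpi)^j$ is spanned by the columns of a unique matrix $u \varpi^\epsilon$ of the following form: $\epsilon \in \{0,1\}^n$ has sum $j$, and $u \in N$ has its $(i,i')$ entry, for $i < i'$, in a fixed set of representatives for $\cO/\varpi$ if $(\epsilon_i, \epsilon_{i'}) = (1,0)$, and equal to zero otherwise. If $m = 0$ all these lattices come from $S_j$. If $m \geq 1$, those which do are the ones with $\epsilon_n = 0$, and then $u\varpi^\epsilon \in S_j$. For a given $\epsilon$ the number of matrices $u$ is $q$ to the power
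\begin{equation*} \sum_i \epsilon_i (n-i) - \binom{j}{2} = j(n-1) - \binom{j}{2} - \|\epsilon\|. \end{equation*}
If $\lambda$ is a partition then $\varpi^\lambda u \varpi^{-\lambda}$ has integral entries, and so $W_v(\varpi^\lambda u \varpi^\epsilon) = W_v(\varpi^{\lambda + \epsilon})$. This is zero unless $\lambda + \epsilon$ is a partition. We obtain $\mu_{U_j v}(s_\lambda) = \sum_\epsilon \mu_v(s_{\lambda + \epsilon})$, the sum being over those $\epsilon \in \{0,1\}^{n'}$ of sum $j$ for which $\lambda + \epsilon$ is a partition. The first part now follows from Pieri's rule.

By Cauchy's identity,
\begin{equation*} Z(v) = \sum_{j_1, \dots, j_{n-1} \geq 0} \mu_v(h_{j_1} \cdots h_{j_{n-1}}) X_1^{j_1} \cdots X_{n-1}^{j_{n-1}}. \end{equation*}
The $e_j$ generate $\Lambda$. So given $j_2, \dots, j_{n-1}$, the first part provides $v' \in V^{K_1(m)}$ with $\mu_{v'}(f) = \mu_v(f h_{j_2} \cdots h_{j_{n-1}})$ for all $f$. Finally $W_{v'}(d(\varpi^j))$ is $\mu_{v'}(h_j)$ if $j \geq 0$, and is zero if $j < 0$.
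\end{proof}

\section{A determinant identity}

The ring $R[F^\times]$ acts by translation on functions from $F^\times$ to an $R$-module: an element $\beta \in F^\times$ takes $\xi$ to the function $\alpha \mapsto \xi(\alpha\beta)$. For $m \geq 0$, let
\begin{equation*} H_m = \{ d(u) + tE_{n1} : u \in 1 + \varpi\cO, \ t \in \varpi^m \cO \}. \end{equation*}
This is a closed pro-$p$ subgroup of $K_1(m)$.

\begin{definition} A smooth $R[G]$-module $V$ is \emph{compatible} if for every $m \geq 0$, every $v \in V^{H_m}$ and every pair $(r,y)$, we have
\begin{equation*} (\Delta_{r,y} \, \xi_v)(\alpha) = 0 \quad \text{whenever } \val(\alpha) > m - \sw - n. \end{equation*}
\end{definition}

Representations over an $R$-algebra, such as $k$, are regarded as $R[G]$-modules by restriction of scalars.

\begin{lemma}\label{subquotients} Submodules, quotients and direct sums of compatible modules are compatible.
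\end{lemma}
\begin{proof} The formation of $\xi_v$ is additive in $v$ and functorial in $V$, which deals with direct sums. If $V' \subset V$, then $V'_\psi \rightarrow V_\psi$ is injective, which deals with submodules. If $V \rightarrow V''$ is surjective then so is $V^{H_m} \rightarrow (V'')^{H_m}$, since $H_m$ is a pro-$p$ group, which deals with quotients.
\end{proof}

\begin{proposition}\label{charzero} Let $E$ be an $R$-algebra which is a field of characteristic zero. Then $\pi(\rho_E)$ is compatible.
\end{proposition}
\begin{proof}
Extending $E$ replaces $\pi(\rho_E)$ by a direct sum of copies of itself. The residue fields of $R[1/l]$ embed in $\bbC$, so we may suppose that $E = \bbC$. Put $\pi = \pi(\rho_\bbC)$. The ring $\bbC \otimes \Omega$ is a union of finite products of copies of $\bbC$, so its localizations at maximal ideals are the copies of $\bbC$ given by the embeddings $\Omega \rightarrow \bbC$. The vanishing of an element of $\pi_\psi$ can be checked in these localizations. We may therefore regard $\psi$ as a complex character and $W = W_v$ as a complex Whittaker function of $\pi$, invariant under $H_m$.

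By Lemma \ref{support}, $\xi_v$ is invariant under $1 + \varpi\cO$. Write $\xi_v = \sum_\theta \xi_\theta$, where $\theta$ runs over the characters of $\cO^\times/(1 + \varpi\cO)$ and $\xi_\theta(\alpha u) = \theta(u)\xi_\theta(\alpha)$ for $u \in \cO^\times$. Fix $\theta$, and let $\chi$ be the character of $F^\times$ with $\chi|_{\cO^\times} = \theta^{-1}$ and $\chi(\varpi) = 1$. The inertia invariants of $\rho_\bbC \otimes \chi$ are the space $Y_\theta$ of Lemma \ref{determinants}. Put $t = \dim Y_\theta$ and $Q_\theta(X) = \det(1 - X\phi \mid Y_\theta)$, a polynomial of degree $t$. Since $\chi$ is tame, $a(\rho_\bbC \otimes \chi) = \sw + n - t$.

Give $\cO^\times$ volume $1$, put $X = q^{-s + (n-1)/2}$, and consider the zeta integrals
\begin{align*}
\Psi &= \int_{F^\times} \xi_v(\alpha) \chi(\alpha) |\alpha|^{s - \frac{n-1}{2}} \, d^\times\alpha = \sum_{j} \xi_\theta(\varpi^j) X^j, \\
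\widetilde{\Psi} &= \int_{F^\times} W(g'(\alpha)) \chi(\alpha)^{-1} |\alpha|^{1 - s - \frac{n-1}{2}} \, d^\times\alpha, \qquad g'(\alpha) = \begin{pmatrix} 0 & 1_{n-1} \\ \alpha^{-1} & 0 \end{pmatrix}.
\end{align*}
We use the following facts from \cite{Jac83}, Theorem 2.7, which applies to the induced representations (\ref{standard}); we take the form of the functional equation in which all $n-2$ unipotent integrations are on one side. The two integrals converge for $|X|$ small and $|X|$ large, respectively, and are rational functions of $X$. The quotient $\Psi/L(s, \pi \otimes \chi)$ is a Laurent polynomial, and
\begin{equation*} \widetilde{\Psi} = \chi(-1)^{n-1} \gamma(s, \pi \otimes \chi, \psi) \Psi. \end{equation*}
By \cite{Jac83}, Theorem 3.1, the $\gamma$-factor of an induced representation is the product of those of the inducing representations, and its inverse $L$-factor divides the product of theirs. The local Langlands correspondence preserves these factors for the $\delta_i \otimes \chi$. It follows that $Q_\theta(X)\Psi$ is a Laurent polynomial, and that
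\begin{equation*} \gamma(s, \pi \otimes \chi, \psi) = C X^{\sw + n - t} \, Q_\theta(X) / Q'(X^{-1}) \end{equation*}
for a constant $C \neq 0$ and a polynomial $Q'$ with constant term $1$.

Let the degree of a rational function mean its order of pole at $X = \infty$. The $\gamma$-factor has degree $\sw + n$, whatever the value of $t$. On the other hand, for $x \in F$,
\begin{equation*} g'(\alpha)(1 + xE_{n1})g'(\alpha)^{-1} = 1 + x\alpha E_{n-1,n}. \end{equation*}
As $v$ is fixed by $H_m$, (\ref{vanishing}) shows that $W(g'(\alpha)) = 0$ unless $\val(\alpha) \geq -m$. Thus $\widetilde{\Psi}$ is a series in the powers $X^{-j}$ with $j \geq -m$, and has degree at most $m$. We conclude that $Q_\theta(X)\Psi$ is a Laurent polynomial of degree at most $t + m - \sw - n$.

The coefficient of $X^{j+t}$ in $Q_\theta(X)\Psi$ is the value at $\varpi^j$ of the function $\det(T - \phi \mid Y_\theta) \, \xi_\theta$. This function therefore vanishes on the set $\val(\alpha) > m - \sw - n$, and the same remains true after applying any element of $\bbC[T]$. By Lemma \ref{determinants}(1), it is true of $\Delta_{r,y}\xi_\theta = \theta(\Delta_{r,y})\xi_\theta$. Summing over $\theta$ finishes the proof.
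\end{proof}

\subsection*{Vectors of level $m$}

We now apply the identity to vectors with more invariance. These no longer need to come from characteristic zero.

\begin{lemma}\label{onevariable} Let $V$ be compatible, and let $v \in V$ be fixed by $H_m$ and by $d(\cO^\times)$. Then $Q_{r,y}(X) \sum_j \xi_v(\varpi^j) X^j$ is a Laurent polynomial with no terms of degree greater than $m - \sw - r$.
\end{lemma}
\begin{proof} By Lemma \ref{support}, $\xi_v$ is invariant under $\cO^\times$ and $\xi_v(\varpi^j) = 0$ for $j \ll 0$. Thus $\Delta_{r,y}$ acts on $\xi_v$ as $T^{n-r}Q_{r,y}(T^{-1})$, and the coefficient of $X^{j+n-r}$ in the product is $(\Delta_{r,y}\xi_v)(\varpi^j)$. This is zero for $j > m - \sw - n$.
\end{proof}

\begin{proposition}\label{mainprop} Let $V$ be compatible, and let $v \in V^{K_1(m)}$.
\begin{enumerate}
\item The ideal $\fra_m$ annihilates $Z(v)$.
\item Suppose that $\fra_c V = 0$. Then $Z(v) \prod_{i=1}^{n-1} Q^\con(X_i)$ is a symmetric polynomial of degree at most $m - c$ in each variable. (It is zero if $m < c$.)
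\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{onevariable} to each of the vectors $v'$ of Lemma \ref{pieri}(2), using Lemma \ref{support}(3). We find that $Q_{r,y}(X_1) Z(v)$ has no terms of degree greater than $m - \sw - r$ in $X_1$.

For the first part take $r = \max(m - \sw + 1, 0)$. If $r > n$ then $\fra_m = 0$ and there is nothing to prove. Otherwise $m - \sw - r < 0$, so the power series $Q_{r,y}(X_1)Z(v)$ is zero for every $y$. By Lemma \ref{determinants}(2), the minors of $M$ of size $r$ annihilate $Z(v)$.

For the second part take $r = c - \sw$, and $y$ as in Lemma \ref{determinants}(3). Then $Q^\con(X_1)Z(v)$ has degree at most $m - c$ in $X_1$. Multiplying by the $Q^\con(X_i)$ with $i \geq 2$ preserves this bound and gives a symmetric series, so the bound holds in each variable.
\end{proof}

\section{Newvectors modulo $l$}

Let $\Pi$ be an essentially AIG representation over $k$, and fix a homomorphism $\Omega \rightarrow \kbar$. The $(N,\psi)$-coinvariants of $\Pi \otimes_k \kbar$ are one-dimensional. After choosing a basis, we can regard $W_v$, $\xi_v$, $\mu_v$ and $Z(v)$, for $v \in \Pi \otimes_k \kbar$, as having values or coefficients in $\kbar$, and we do so throughout this section. Let $\cZ_m$ be the space of series
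\begin{equation*} f(X_1, \dots, X_{n-1}) \prod_{i=1}^{n-1} \overline{Q}(X_i)^{-1}, \end{equation*}
where $f$ is a symmetric polynomial over $\kbar$ of degree at most $m - c$ in each variable. It has dimension $b(m-c)$.

\begin{proposition}\label{upperbound} Suppose that $\Pi$ is essentially AIG and compatible. Then $Z$ is an injection $\Pi^{K_1(m)} \otimes_k \kbar \rightarrow \cZ_m$.
\end{proposition}
\begin{proof} The image lies in $\cZ_m$ by Proposition \ref{mainprop}(2). A non-zero vector $v$ generates a finite length subrepresentation of $\Pi \otimes_k \kbar$ whose socle is irreducible and is its only generic constituent. The map $v' \mapsto W_{v'}$ is injective on this subrepresentation, and Theorem \ref{kirillov} applies to the image. Hence $W_v$ does not vanish on $P$, and $Z(v) \neq 0$.
\end{proof}

\begin{theorem}\label{residual} Let $F$ be a non-archimedean local field of residue characteristic $p$, let $k$ be a finite field of characteristic $l \neq p$, and let $\rhobar : G_F \rightarrow \GL_n(k)$ be a continuous representation, with Artin conductor $c$ and Euler factor $\overline{Q}(X)^{-1}$. Then:
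\begin{enumerate}
\item For every $m \geq 0$, we have $\dim_k \pibar(\rhobar)^{K_1(m)} = b(m - c)$.
\item The map $Z : \pibar(\rhobar)^{K_1(m)} \otimes_k \kbar \rightarrow \cZ_m$ is an isomorphism. In particular, there is a unique $K_1(c)$-fixed vector $v \in \pibar(\rhobar) \otimes_k \kbar$ with $W_v(1) = 1$, and
\begin{equation*} \sum_{j \geq 0} W_v(d(\varpi^j)) X^j = \overline{Q}(X)^{-1}. \end{equation*}
\item As $v$ runs over the $d(\cO^\times)$-fixed vectors of $\pibar(\rhobar) \otimes_k \kbar$, the series $\sum_j \xi_v(\varpi^j)X^j$ generate the fractional ideal $\overline{Q}(X)^{-1} \kbar[X, X^{-1}]$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that $\pibar(\rhobar)$ is compatible. Let $\Pi$ be the sum of its compatible subrepresentations; this is compatible, by Lemma \ref{subquotients}. Let $A$, $E$ and $k'$ be as in Theorem \ref{modified}. The module $\cL(\rho_A) \otimes_A k'$ is a subquotient of $\pi(\rho_E)$, so it is compatible by Proposition \ref{charzero}. Embed it in $\pibar(\rhobar) \otimes_k k'$. Each $k$-linear form $k' \rightarrow k$ gives a map of $R[G]$-modules $\pibar(\rhobar) \otimes_k k' \rightarrow \pibar(\rhobar)$, which must carry $\cL(\rho_A) \otimes_A k'$ into $\Pi$. It follows that $\cL(\rho_A) \otimes_A k' \subset \Pi \otimes_k k'$. Such rings $A$ exist, since $R$ is flat over $W(k)$. Thus $\Pi$ is non-zero, and hence essentially AIG. By Theorem \ref{modified}, $\pibar(\rhobar)$ embeds in $\Pi$, and comparing lengths gives $\Pi = \pibar(\rhobar)$.

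Proposition \ref{upperbound} now shows that $Z$ is injective, and that $\dim_k \pibar(\rhobar)^{K_1(m)} \leq b(m-c)$. By Proposition \ref{constant}, there is a local homomorphism from $R^\con$ to the ring of integers $A$ of a finite extension $E$ of $\bbQ_l$. Then $a(\rho_E) = c$. By Lemma \ref{classical}, $\cL(\rho_A)^{K_1(m)}$ is a saturated $A$-submodule of $\cL(\rho_A)$, free of rank $b(m-c)$. Its reduction embeds in $\pibar(\rhobar)^{K_1(m)} \otimes_k k'$, which gives the opposite inequality. This proves the first two parts; the displayed formula is obtained by setting $X_2 = \dots = X_{n-1} = 0$.

A vector fixed by $d(\cO^\times)$ is fixed by $H_m$ for large $m$. By Lemmas \ref{onevariable} and \ref{determinants}(3), its series lies in $\overline{Q}(X)^{-1}\kbar[X, X^{-1}]$. The vector of the second part gives a generator, by Lemma \ref{support}(3).
\end{proof}

We can also describe the action of the Hecke operators. Suppose that $m \geq \max(c, 1)$, and put $t = m - c$. Then $\overline{Q}$ has degree at most $n - 1 + t$, since it has degree $n$ only when $c = 0$. Let $B_m$ be the quotient of the polynomial ring $k[e_1, \dots, e_{n-1}, f_1, \dots, f_t]$ by the $n - 1 + t$ relations expressing the identity
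\begin{equation*} \big(1 - e_1X + \dots + (-1)^{n-1}e_{n-1}X^{n-1}\big)\big(1 + f_1X + \dots + f_tX^t\big) = \overline{Q}(X). \end{equation*}
It classifies factorizations of a monic polynomial into monic factors of degrees $n-1$ and $t$. It therefore has dimension $\binom{n-1+t}{t} = b(t)$ over $k$, and it is a complete intersection.

\begin{corollary} The assignment $e_j \mapsto U_j$ makes $\pibar(\rhobar)^{K_1(m)}$ a free $B_m$-module of rank one.
\end{corollary}
\begin{proof}
We may extend scalars to $\kbar$. By Lemma \ref{pieri}(1) and the theorem, $v \mapsto \mu_v$ identifies the space of $K_1(m)$-fixed vectors with the dual of $(\Lambda \otimes \kbar)/J$, for an ideal $J$ of codimension $b(t)$, in such a way that $U_j$ acts as $e_j$. Since $\sum_j \mu_v(h_j)X^j = Z(v)(X, 0, \dots, 0)$, the series $\overline{Q}(X)\sum_j h_jX^j$ is congruent modulo $J$ to a polynomial of degree at most $t$. As $\sum_j h_jX^j$ is the inverse of $\sum_j (-1)^j e_jX^j$, we obtain a surjection $B_m \otimes_k \kbar \rightarrow (\Lambda \otimes \kbar)/J$. It is an isomorphism, by comparison of dimensions. Finally $B_m$ is Gorenstein, so its dual is free of rank one.
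\end{proof}

\section{Newvectors in families}

In this section $F$ has characteristic zero, and $\cV$ is the module of Theorem \ref{universalfamily}. It interpolates the duals of the representations $\pi(\rho_\frp)$, so the role of the fixed vectors is played by the coinvariants $\cM_m = \cV_{K_1(m)}$. These are finitely generated $R$-modules. Let
\begin{equation*} \cV^\ast = \varinjlim_U \Hom_{\mathrm{cts}}(\cV^U, \bbQ_l/\bbZ_l) \end{equation*}
be the smooth Pontryagin dual, where $U$ runs over the open pro-$p$ subgroups of $G$ and the transition maps are dual to averaging. This is a smooth $R[G]$-module, each element of which is killed by a power of $\ffrm$. The module $(\cV^\ast)^{K_1(m)}$ is the Pontryagin dual of $\cM_m$, and $\cV^\ast[\ffrm] \cong (\cV \otimes_R k)^\vee$.

\begin{lemma}\label{dual} The module $\cV^\ast$ is compatible.
\end{lemma}
\begin{proof}
Let $\frp$ run over the maximal ideals of $R[1/l]$ lying in $\cU$. These are dense in $\Spec R$, and each $\kappa(\frp)$ is finite over $\bbQ_l$. The representation $(\cV \otimes_R \kappa(\frp))^\vee$ embeds in $\pi(\rho_\frp)$, and so is compatible. Composition with the trace maps $\kappa(\frp) \rightarrow \bbQ_l \rightarrow \bbQ_l/\bbZ_l$ defines a map of $R[G]$-modules
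\begin{equation*} \bigoplus_\frp (\cV \otimes_R \kappa(\frp))^\vee \rightarrow \cV^\ast, \end{equation*}
and by Lemma \ref{subquotients} it is enough to show that this is surjective. By Pontryagin duality, this amounts to the injectivity of $\cV^U \rightarrow \prod_\frp \cV^U \otimes_R \kappa(\frp)$ for each $U$. Now $\cV^U$ is a finitely generated torsion free module over the reduced ring $R$, so it embeds in a free module. A non-zero element has a non-zero coordinate, which lies outside some $\frp$ by density.
\end{proof}

\begin{theorem}\label{families} Let $F$ be a finite extension of $\bbQ_p$, let $\rhobar$ be as in Theorem \ref{residual}, and let $m \geq 0$. Then:
\begin{enumerate}
\item The ideal $\fra_m$ annihilates $\cM_m$. The support of $\cM_m$ is the set of primes $\frp$ of $R$ with $a(\rho_\frp) \leq m$.
\item $\cM_m \otimes_R R^\con$ is free of rank $b(m-c)$ over $R^\con$.
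\item $\cM_c$ is isomorphic to $R^\con$, and for every $v \in (\cV^\ast)^{K_1(c)}$ we have
\begin{equation*} Z(v) = W_v(1) \prod_{i=1}^{n-1} Q^\con(X_i)^{-1}. \end{equation*}
\end{enumerate}
\end{theorem}
\begin{proof}
The representation $\Pi = \cV^\ast[\ffrm]$ is essentially AIG, and it is compatible by Lemma \ref{dual}. Proposition \ref{upperbound} shows that $Z$ is injective on $\Pi^{K_1(m)}$, and that this space has dimension at most $b(m-c)$. It is dual to $\cM_m/\ffrm\cM_m$, so $\cM_m$ can be generated by $b(m-c)$ elements.

The kernel of $Z$ on $(\cV^\ast)^{K_1(m)}$ is an $R$-submodule. If it were non-zero, it would contain a non-zero element of $\Pi$. This is impossible, since $\Pi_\psi \rightarrow (\cV^\ast)_\psi$ is injective. So $Z$ is injective, and Proposition \ref{mainprop}(1) shows that $\fra_m$ annihilates $(\cV^\ast)^{K_1(m)}$, hence also $\cM_m$.

If $\frq$ is a minimal prime of $R$, then Theorem \ref{universalfamily}(2) and Lemma \ref{classical} give
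\begin{equation}\label{genericrank} \dim_{\kappa(\frq)} \cM_m \otimes_R \kappa(\frq) = b(m - a(\rho_\frq)). \end{equation}
By Proposition \ref{constant}, any prime $\frp$ contains a minimal prime $\frq$ with $a(\rho_\frq) = a(\rho_\frp)$. If this conductor is at most $m$, then $\frq$ lies in the support of $\cM_m$, and so does $\frp$. This proves the first part.

Choose a surjection $(R^\con)^{b(m-c)} \rightarrow \cM_m \otimes_R R^\con$. By Proposition \ref{constant} and (\ref{genericrank}), it is an isomorphism at each minimal prime of $R^\con$. As $R^\con$ is reduced, it is injective, which proves the second part. The first two parts give $\cM_c = \cM_c \otimes_R R^\con \cong R^\con$. The formula for $Z(v)$ follows from Proposition \ref{mainprop}(2), applied to $\cV^\ast[\fra_c]$.
\end{proof}

The formation of coinvariants commutes with base change, so the theorem applies to lifts over rings with nilpotents or with $l$-torsion.

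\begin{corollary} Let $R \rightarrow A$ be a local homomorphism of local rings, and put $\cV_A = \cV \otimes_R A$. Then $(\cV_A)_{K_1(c)}$ is free over $A$ if and only if $\rho_A$ has constant conductor. Moreover, $(\cV_A)_{\GL_n(\cO)}$ is isomorphic to the largest quotient of $A$ over which $\rho_A$ is unramified.
\end{corollary}
\begin{proof} The first module is isomorphic to $A/\fra_c A$, which is non-zero. If $c = 0$, then $R^\con$ is the largest quotient of $R$ over which $\rho$ is unramified, and the second assertion follows. If $c > 0$, both modules in the second assertion are zero.
\end{proof}

\section{Cusp forms over function fields}

Let $L$ be a global field of characteristic $p$, with ad\`ele ring $\bbA$. We use a subscript $v$ for the objects attached above to the local field $L_v$. Let $\cS$ be the space of cuspidal functions $\GL_n(L) \backslash \GL_n(\bbA) \rightarrow \barQl$ which are invariant under an open compact subgroup and under a finite index subgroup of the centre. Let $\overline{\cS}$ be the space of reductions of the $\barZl$-valued elements of $\cS$. For an effective divisor $D = \sum_v m_v v$, put $K_1(D) = \prod_v K_1(m_v)$. Note that an element of $\overline{\cS}$ fixed by $K_1(D)$ is not assumed to have a lift fixed by $K_1(D)$.

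The space $\cS$ is a direct sum of irreducible representations $\pi$, whose local components are generic \cite{Sha74}. By \cite{Laf02}, Th\'eor\`eme VI.9 and Corollaire VII.5, and after a twist, each $\pi$ has an associated continuous representation $r_\pi : G_L \rightarrow \GL_n(\barQl)$ such that $\pi_v \cong \pi(r_\pi|_{G_{L_v}})$ for every place $v$. With our normalizations, $U_{v,j}$ acts on the $\GL_n(\cO_v)$-invariants of an unramified $\pi_v$ as $\tr \wedge^j r_\pi(\phi_v)$.

Let $\overline{r} : G_L \rightarrow \GL_n(\barFl)$ be a continuous representation. We write $\overline{\cS}(D, \overline{r})$ for the space of $f \in \overline{\cS}$ which are fixed by $K_1(D)$ and satisfy $U_{v,j} f = (\tr \wedge^j \overline{r}(\phi_v)) f$ for $j = 1, \dots, n$ and almost all $v$. Put $c_v = a(\overline{r}|_{G_{L_v}})$ and $D(\overline{r}) = \sum_v c_v v$.

\begin{theorem}\label{global} Suppose that $\overline{r}$ is irreducible. Then for every $D$,
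\begin{equation*} \dim \overline{\cS}(D, \overline{r}) \leq \prod_v b(m_v - c_v). \end{equation*}
In particular, this space is zero unless $D \geq D(\overline{r})$, and has dimension at most one when $D = D(\overline{r})$. If $\overline{r}$ is the reduction of $r_\pi$ for some $\pi$ of conductor $D(\overline{r})$, then equality holds for every $D$.
\end{theorem}
\begin{proof}
Let $f \in \overline{\cS}(D, \overline{r})$ be non-zero, and let $v$ be any place. We first show that $k[\GL_n(L_v)]f$ is compatible with respect to $\overline{r}|_{G_{L_v}}$, for a large enough finite field $k$. Choose a lift $\widetilde{f} \in \cS$, fixed by an open compact subgroup $U = \prod_w U_w$ and by a finite index subgroup $\Xi$ of the centre. Choose a finite set $\Sigma$ of places, containing $v$, outside which $U_w = \GL_n(\cO_w)$ and $f$ satisfies the eigenvalue equations. Let $A$ be the ring of integers of a large finite extension of $\bbQ_l$, with residue field $k$. The $A$-valued cusp forms fixed by $U\Xi$ form a finite free $A$-module $S$, and the $U_{w,j}$ with $w \notin \Sigma$ generate a reduced $A$-algebra $\bbT$ of endomorphisms of $S$. The eigenform $f$ determines a maximal ideal $\frn \subset \bbT$ with residue field $k$, and we may replace $\widetilde{f}$ by its projection to $S_\frn$.

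As $\overline{r}$ is irreducible, \cite{Car94}, Th\'eor\`eme 2 gives a lifting $G_L \rightarrow \GL_n(\bbT_\frn)$ of $\overline{r}$ which specializes to $r_\pi$ for each $\pi$ contributing to $S_\frn$. This makes $\bbT_\frn$ an algebra over the lifting ring $R_v$. The $\bbT_\frn[\GL_n(L_v)]$-module generated by $\widetilde{f}$ embeds in a direct sum of copies of the corresponding $\pi_v$, and has $k[\GL_n(L_v)]f$ as a quotient. Proposition \ref{charzero} and Lemma \ref{subquotients} give the compatibility.

Choose a non-trivial character $\psi_0 : \bbA/L \rightarrow \mu_p$, and an id\`ele $\beta$ such that every local component of $\psi(x) = \psi_0(\beta x)$ is trivial on $\cO_v$ but not on $\varpi_v^{-1}\cO_v$. Put $t = \diag(\beta^{n-1}, \dots, \beta, 1) \in P(\bbA)$, and define
\begin{equation*} W_f(g) = \int_{N(L) \backslash N(\bbA)} f(utg) \psi_0(u)^{-1} \, du, \end{equation*}
using the Haar measure of total mass $1$, which takes values in $\bbZ[1/p]$. Then $W_f(ug) = \psi(u)W_f(g)$ for $u \in N(\bbA)$. Introduce variables $X_{v,1}, \dots, X_{v,n-1}$ for each $v$, and form the series
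\begin{equation*} Z(f) = \sum_{(\lambda_v)} W_f\Big(\prod_v \varpi_v^{\lambda_v}\Big) \prod_v q_v^{-\|\lambda_v\|} s_{\lambda_v}(X_{v,1}, \dots, X_{v,n-1}). \end{equation*}
The sum is over families of partitions with at most $n-1$ parts, almost all zero. If $g$ has trivial component at $v$, then $f' \mapsto W_{f'}(g)$ is a Whittaker functional on $k[\GL_n(L_v)]f$. So by Proposition \ref{mainprop}(2), $Z(f)\prod_i \overline{Q}_v(X_{v,i})$ is symmetric of degree at most $m_v - c_v$ in each of the $X_{v,i}$. This holds for every $v$. It follows that $Z(f)\prod_{v,i} \overline{Q}_v(X_{v,i})$ lies in a space of polynomials of dimension $\prod_v b(m_v - c_v)$, independent of $f$.

To obtain the upper bound, it remains to show that $Z(f) = 0$ implies $f = 0$. If $Z(f) = 0$ then $W_f$ vanishes on $P(\bbA)$. The Fourier expansion
\begin{equation*} f(g) = \sum_{\gamma \in N(L) \backslash P(L)} W_f(t^{-1}\gamma g) \end{equation*}
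holds for $\widetilde{f}$, with finitely many non-zero terms \cite{Sha74}, and hence for $f$. So $f$ vanishes on $P(\bbA)$. The eigenvalue equations for the $U_{w,n}$ and weak approximation show that the centre $\bbA^\times$ acts on $f$ by a character. Finally, weak approximation for $\mathbb{P}^{n-1}$, applied to the last row of a matrix, gives
\begin{equation*} \GL_n(\bbA) = \GL_n(L) P(\bbA) \bbA^\times K_1(D). \end{equation*}
Thus $f = 0$.

If $\pi$ is as in the last sentence of the theorem, then $\pi^{K_1(D)}$ has dimension $\prod_v b(m_v - c_v)$, by Lemma \ref{classical}. Its $\barZl$-valued elements reduce to a subspace of $\overline{\cS}(D, \overline{r})$ of the same dimension.
\end{proof}

\begin{remark} We do not prove that a representation $\pi$ of conductor $D(\overline{r})$ exists. That is the analogue of Serre's conjecture for $L$, for which see \cite{Boc05}. When such a $\pi$ exists, the theorem says that every mod $l$ eigenform attached to $\overline{r}$, of any level $K_1(D)$, is the reduction of an oldform in this one representation.
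\end{remark}

\end{document}
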